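\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\lv}{\mathfrak l}
\newcommand{\m}{\mathfrak m}
\newcommand{\z}{\mathfrak z}
\newcommand{\jj}{\mathfrak J}
\newcommand{\oo}{\mathfrak O}
\newcommand{\Oc}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\NN}{\mathcal N}
\newcommand{\CC}{\mathbb C}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\seq}{\sim_{\mathrm{se}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ind}{Ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

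\title{A short proof of the local description of Jordan classes in reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Ambrosio, Carnovale and Esposito: at a point with Jordan decomposition $rv$, the closure of a Jordan class is smoothly equivalent to an explicit union of closures of Jordan classes in the connected centraliser of $r$. The proof needs no slice theorem, no quotient varieties and no earlier result on the geometry of Jordan classes. It applies to every connected reductive group, in every characteristic. Over $\CC$ the same method gives their comparison of Jordan classes in the group and in its Lie algebra.
\end{abstract}

\section{Introduction}

A Jordan class in a connected reductive group $G$ collects the elements whose Jordan decompositions have the same shape. Lusztig defined these sets in \cite{Lu84}, after Borho and Kraft had used their Lie algebra counterparts to study sheets \cite{BK}. Their closures are described through induced classes in \cite{Bo} for Lie algebras and in \cite{CE} for groups.

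The singularities of these closures were studied by Ambrosio, Carnovale and Esposito. For $G$ complex, semisimple and simply connected, their main theorem \cite[Theorem 4.4]{ACE} says that the closure of a Jordan class $J$ is smoothly equivalent, at a point $rv$, to a union of closures of Jordan classes in the centraliser of $r$, indexed by double cosets in the Weyl group. Their proof builds a saturated \'etale slice from Luna's fundamental lemma and the Jordan stratification of a categorical quotient. It then finds the irreducible components of the intersection of $\overline J$ with the slice, using the smoothness of Jordan classes and the formulas for their dimensions and closures. Ambrosio \cite[\S4]{Am} extended the reduction to all characteristics, for groups with simply connected derived subgroup. He follows the same plan, with the Bardsley--Richardson version of Luna's lemma.

The first aim of this note is to prove the theorem without these tools. A Jordan class is the set of elements whose triple (connected centraliser of the semisimple part, a coset in its centre, a unipotent class) lies in a given conjugacy class of triples. Let $M=C_G(r)^\circ$, and let $U$ be the open set of those $y\in M$ that do not have the eigenvalue $1$ on $\g/\m$. Linear algebra shows that an element of $U$ has the same triple in $M$ as in $G$, and that the conjugation map $G\times U\to G$ is smooth. The first fact, with the conjugacy of maximal tori, computes $J\cap U$ exactly. The second allows us to take closures, and it supplies the smooth equivalence. This gives Theorem \ref{thm:main}, with no hypothesis on the characteristic or on the fundamental group. To express the answer through induced classes we need one special case of the closure formula, and we prove it in Lemma \ref{lem:central}.

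The second aim is to treat the exponential map in the same way. It preserves triples wherever it is a local isomorphism, and Theorem \ref{thm:exp} follows. This recovers \cite[Theorem 5.2, Corollary 5.3]{ACE} without the connectedness argument or the construction by alcoves and isogenies used there. In the last section we combine the two theorems and deduce the normality and smoothness criterion of \cite{ACE}.

The statements are due to \cite{ACE,Am}, apart from the removal of simple connectedness, and the ingredients are classical. The set $U$ and the submersion $G\times U\to G$ come from Harish-Chandra's method of descent \cite{HC}. Similar open sets are used for bundles on elliptic curves in \cite{FGL} and for Jordan classes in the enhanced module in \cite[\S3]{ACEST}. The equality of connected centralisers on a slice appears in \cite[Remark 4.2]{ACE}, where it is deduced from \'etaleness. Decompositions by double cosets near a semisimple element occur in Lusztig's work on character sheaves \cite[\S8]{Lu85}, \cite[\S1]{Lu12}. What we add is the observation that, when Jordan classes are handled through their triples, Harish-Chandra's submersion is enough for the whole theorem.

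\section{Notation and standard facts}

We work over an algebraically closed field $k$. Varieties are reduced and may be reducible. The letters $G$ and $H$ denote connected reductive groups, and gothic letters denote Lie algebras. We fix a maximal torus $T$ of $G$, with Weyl group $W$. Conjugation is written $g\cdot x=gxg^{-1}$. An expression such as $x=su$ or $X=X_s+X_n$ is a Jordan decomposition. For $Y\subset H$, the set $Y^{\reg}$ consists of the points of $Y$ where $\dim C_H(y)$ is smallest.

We use the following textbook facts, see \cite{Borel} and \cite[Chapters 0--2]{Hu}, together with the conjugacy of maximal tori and of Borel subgroups.
\begin{itemize}
\item[(F1)] If $x=su\in H$, then $C_H(s)^\circ$ is reductive and its Lie algebra is the fixed space $\h^s$ of $\Ad(s)$. It contains $u$ and every maximal torus through $s$.
\item[(F2)] The function $x\mapsto\dim C_H(x)$ is upper semicontinuous on $H$.
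\item[(F3)] The centraliser of a subtorus of $H$ is connected. It is a Levi subgroup, that is, a Levi factor of a parabolic subgroup.
\item[(F4)] If $P\subset H$ is parabolic and $Y\subset H$ is closed and $P$-stable, then $H\cdot Y$ is closed.
\end{itemize}

Let $P=LN$ be a parabolic subgroup of $H$ with Levi factor $L$ and unipotent radical $N$, and let $\Oc$ be a unipotent class of $L$. The induced class $\Ind_L^H\Oc$ is the unipotent class of $H$ that meets $\Oc N$ in a dense subset \cite{LS}. By (F4),
\begin{equation}\label{eq:ind}
\overline{\Ind_L^H\Oc}=H\cdot(\overline{\Oc}N).
\end{equation}
Like the closure of any unipotent class, this set contains $1$.

\begin{definition}[{\cite[1.7]{He}}]
We write $(X,x)\seq(Y,y)$, and call these pointed varieties \emph{smoothly equivalent}, if some pointed variety maps to both by smooth morphisms preserving base points.
\end{definition}

This relation is unchanged when $X$ is replaced by an open neighbourhood of $x$. A morphism of smooth varieties whose differential is everywhere surjective is smooth. Smooth morphisms are open and stable under base change, and a scheme that is smooth over a reduced one is reduced. See \cite[III.9, III.10]{Ha} and \cite[17.5.7]{EGA}.

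\section{Jordan classes in groups and Lie algebras}\label{sec:Jordan}

In this section $H$ is any connected reductive group. To $x=su\in H$ we attach the triple
\[
\tau_H(x)=\bigl(L,\ Z(L)^\circ s,\ L\cdot u\bigr),\qquad\text{where } L=C_H(s)^\circ .
\]
The values of $\tau_H$ are called the \emph{triples of $H$}. The map $\tau_H$ commutes with conjugation, and a triple $\tau=(L,Z,\Oc)$ is fixed by $L$. The \emph{Jordan class} of $\tau$ is
\[
J_H(\tau)=\{x\in H\mid \tau_H(x)\in H\cdot\tau\}.
\]
Thus two Jordan classes are equal or disjoint. By (F2), the set $Z^{\reg}=\{z\in Z\mid C_H(z)^\circ=L\}$ is open and dense in $Z$. The fibre of $\tau_H$ over $\tau$ is $Z^{\reg}\Oc$, so $J_H(\tau)=H\cdot(Z^{\reg}\Oc)$. This is the definition used in \cite{ACE}.

For $zu\in Z^{\reg}\Oc$ we have $C_H(zu)^\circ=C_L(u)^\circ$. So $\dim C_H(x)$ is constant on $J_H(\tau)$, equal to $c(\tau):=\dim L-\dim\Oc$. By (F2) it is at least $c(\tau)$ on the closure, and
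\begin{equation}\label{eq:reg}
\overline{J_H(\tau)}^{\reg}=\{x\in\overline{J_H(\tau)}\mid \dim C_H(x)\le c(\tau)\}.
\end{equation}
Note that $c(\tau)$ does not involve the ambient group.

The next lemma is \cite[Proposition 3.1]{ACE}. We include the short argument.

\begin{lemma}\label{lem:torus}
Let $\tau$ and $\tau'$ be $H$-conjugate triples whose first entries $L$ and $L'$ contain the same maximal torus $S$ of $H$. Then $\tau'\in N_H(S)\cdot\tau$.
\end{lemma}

\begin{proof}
Let $\tau'=h\cdot\tau$. Both $S$ and $h\cdot S$ are maximal tori of $L'$, so $lh\in N_H(S)$ for some $l\in L'$. Since $l$ fixes $\tau'$, we have $\tau'=lh\cdot\tau$.
\end{proof}

We also need to know which points with \emph{central} semisimple part lie in the closure of a Jordan class. The answer is a special case of the closure formula \cite[Proposition 4.8]{CE}, on which \cite{ACE} relies. We prove it by the usual parabolic argument, as in \cite{Bo,CE}.

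\begin{lemma}\label{lem:central}
Let $\tau=(L,Z,\Oc)$ be a triple of $H$, let $r\in Z(H)$, and let $v\in H$ be unipotent. If $r\in Z$, then $L$ is a Levi subgroup of $H$. Moreover
\[
rv\in\overline{J_H(\tau)}\iff r\in Z\ \text{ and }\ v\in\overline{\Ind_L^H\Oc}.
\]
\end{lemma}

\begin{proof}
Put $J=J_H(\tau)$, and suppose first that $rv\in\overline J$. Choose a maximal torus $S$ of $L$, so that $r\in S$ and $Z\subset S$. Choose a Borel subgroup $B=S\ltimes B_u$ of $H$ containing a Borel subgroup of $L$. Then $\Oc$ meets $B_u$, so $J\subset H\cdot(ZB_u)$, and this set is closed by (F4). Hence $rv'\in ZB_u$ for some conjugate $v'$ of $v$. Being a unipotent element of $B$, the element $v'$ lies in $B_u$. Therefore $r\in Z$.

Now assume $r\in Z$, so that $Z=rZ(L)^\circ$. The connected group $C_H(Z(L)^\circ)$ contains $L$ and centralises $Z^{\reg}$, so it equals $L$. By (F3) there is a parabolic subgroup $P=LN$. We claim that
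\[
\overline J=H\cdot(Z\overline{\Oc}N).
\]
The set $Z\overline\Oc$ is closed in $L$, because the product map $Z(L)^\circ\times[L,L]\to L$ is finite. So the right-hand side is closed by (F4), and it contains $J$. Conversely, let $zu\in Z^{\reg}\Oc$. Then $C_N(zu)^\circ\subset L\cap N=1$, so the orbit $N\cdot(zu)$ is dense in the coset $zuN$. Hence $Z^{\reg}\Oc N\subset\overline J$, and the claim follows by taking closures.

Projecting to $L$, we see that the unipotent elements of $r^{-1}Z\overline\Oc N=Z(L)^\circ\overline\Oc N$ are those of $\overline\Oc N$. Now \eqref{eq:ind} completes the proof.
\end{proof}

For $k=\CC$, Jordan classes in $\h$ are defined in the same manner. The \emph{pair} of $X=X_s+X_n$ is $(\lv,\oo)$, where $\lv=\ker\ad X_s$ is the Lie algebra of a Levi subgroup $L$ and $\oo=\Ad(L)X_n$. Every Levi subalgebra and every nilpotent orbit in it occur. The elements whose pair is $H$-conjugate to $(\lv,\oo)$ form the Jordan class
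\[
\jj_\h(\lv,\oo)=\Ad(H)\bigl(\z(\lv)^{\reg}+\oo\bigr),
\]
where $\z(\lv)^{\reg}$ is the dense set of elements of the centre of $\lv$ with centraliser $\lv$. In particular the closure of this class contains $\oo$. Regular loci in $\h$ are defined by the dimension of centralisers, as in $H$.

\section{Reduction to the centraliser of the semisimple part}

In this section $G$ is any connected reductive group. We fix $r\in T$ and set
\[
M=C_G(r)^\circ,\qquad U=\{y\in M\mid \det\nolimits_{\g/\m}(1-\Ad(y))\neq0\}.
\]
The set $U$ is open in $M$ and stable under conjugation by $M$.

\begin{lemma}\label{lem:U}
\begin{enumerate}
\item The set $U$ contains $rv$ for every unipotent $v\in M$.
\item For every $y\in U$ we have $\tau_M(y)=\tau_G(y)$.
\item The map $\gamma\colon G\times U\to G$, $(g,y)\mapsto g\cdot y$, is smooth.
\end{enumerate}
\end{lemma}

\begin{proof}
An element $y=tu\in M$ has the same eigenvalues on $\g/\m$ as $t$. As $\Ad(t)$ is diagonalisable, $y\in U$ if and only if $\g^t\subset\m$. This gives 1, since $\g^r=\m$. It also shows that for $y\in U$ the groups $C_M(t)^\circ\subset C_G(t)^\circ$ have the same Lie algebra. They are therefore equal, which gives 2.

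After a left translation, the differential of $\gamma$ at $(1,y)$ is
\[
\g\oplus\m\to\g,\qquad (X,Y)\mapsto(\Ad(y^{-1})-1)X+Y .
\]
It is onto, because $\Ad(y^{-1})-1$ is invertible on $\g/\m$. By equivariance the differential is onto everywhere, which gives 3.
\end{proof}

Let $\TT$ be the set of triples of $G$ whose first entry contains $T$. The group $W$ acts on $\TT$, and every Jordan class of $G$ comes from a triple in $\TT$. Fix $\tau=(L,Z,\Oc)\in\TT$, and put
\[
J=J_G(\tau),\qquad E=\{w\in W\mid w\cdot L\subset M\}.
\]
For $w\in E$, the triple $w\cdot\tau$ is also a triple of $M$. Indeed, if $w\cdot\tau=\tau_G(tu)$, then $tu\in w\cdot L\subset M$ and $C_M(t)^\circ=w\cdot L$.

\begin{proposition}\label{prop:local}
We have
\begin{align}
J\cap U&=\bigcup_{w\in E}J_M(w\cdot\tau)\cap U,\label{eq:open}\\
\overline J\cap U&=\bigcup_{w\in E}\overline{J_M(w\cdot\tau)}\cap U.\label{eq:closed}
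\end{align}
\end{proposition}

\begin{proof}
Both sides of \eqref{eq:open} are $M$-stable, so it is enough to test an element $y\in U$ whose semisimple part lies in $T$. If $y\in J_M(w\cdot\tau)$, then $\tau_G(y)=\tau_M(y)$ is conjugate to $\tau$, so $y\in J$. If $y\in J$, then Lemma \ref{lem:torus} gives $\tau_M(y)=\tau_G(y)=w\cdot\tau$ for some $w\in W$. The first entry of this triple lies in $M$, so $w\in E$ and $y\in J_M(w\cdot\tau)$.

Let $y\in\overline J\cap U$, and let $V\subset U$ be an open neighbourhood of $y$. The set $G\cdot V=\gamma(G\times V)$ is open in $G$, so it meets $J$. As $J$ is $G$-stable, $V$ meets $J$. Hence $\overline J\cap U$ is the closure of $J\cap U$ in $U$. Since $E$ is finite and $U$ is open in $M$, taking closures in $U$ turns \eqref{eq:open} into \eqref{eq:closed}.
\end{proof}

We now recall the index sets of \cite{ACE}. Let $W_r=N_M(T)/T$, let $W_\tau$ be the stabiliser of $\tau$ in $W$, and for a unipotent $v\in M$ put
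\begin{align*}
W(\tau,r)&=\{w\in W\mid r\in w\cdot Z\},\\
W(\tau,rv)&=\bigl\{w\in W(\tau,r)\mid v\in\overline{\Ind_{w\cdot L}^M(w\cdot\Oc)}\bigr\}.
\end{align*}
If $r\in w\cdot Z$, then the connected group $w\cdot L$ centralises $r$. So $w\in E$, and $w\cdot L$ is a Levi subgroup of $M$ by Lemma \ref{lem:central}. Thus the second definition makes sense. For $v=1$ it agrees with the first.

\begin{theorem}\label{thm:main}
Let $J=J_G(\tau)$ with $\tau=(L,Z,\Oc)\in\TT$. Let $r\in T$ and $M=C_G(r)^\circ$, and let $v\in M$ be unipotent. Then $rv\in\overline J$ if and only if $W(\tau,rv)\ne\emptyset$, and in that case
\begin{equation}\label{eq:main}
(\overline J,rv)\seq\Bigl(\bigcup_{w\in W_r\backslash W(\tau,rv)/W_\tau}r^{-1}\overline{J_M(w\cdot\tau)},\ v\Bigr).
\end{equation}
The classes $J_M(w\cdot\tau)$ in this union are distinct. They are exactly the Jordan classes $J_M$ of $M$ such that $rv\in\overline{J_M}$ and $J_M\cap U\subset J$. If $r\in Z$, then
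\begin{equation}\label{eq:main-ss}
(\overline J,r)\seq\Bigl(\bigcup_{w\in W_r\backslash W(\tau,r)/W_\tau}\overline{J_M(w\cdot\tau)},\ r\Bigr).
\end{equation}
If $rv\in\overline J^{\reg}$, then $rv\in\overline{J_M(w\cdot\tau)}^{\reg}$ for all $w\in W(\tau,rv)$, and
\begin{equation}\label{eq:main-reg}
(\overline J^{\reg},rv)\seq\Bigl(\bigcup_{w\in W_r\backslash W(\tau,rv)/W_\tau}r^{-1}\overline{J_M(w\cdot\tau)}^{\reg},\ v\Bigr).
\end{equation}
\end{theorem}

\begin{proof}
Put $x=rv$, which lies in $U$. Lemmas \ref{lem:central} and \ref{lem:torus}, applied to $M$, give for $w,w'\in E$:
\begin{align*}
x\in\overline{J_M(w\cdot\tau)}&\iff w\in W(\tau,x),\\
J_M(w\cdot\tau)=J_M(w'\cdot\tau)&\iff w'\in W_r\,w\,W_\tau .
\end{align*}
By \eqref{eq:closed}, it follows that $x\in\overline J$ if and only if $W(\tau,x)\neq\emptyset$. Assume this, and let $Y$ be the union of the sets $\overline{J_M(w\cdot\tau)}$ for $w\in W(\tau,x)$. The two equivalences show that $W(\tau,x)$ is a union of double cosets, and that these index the classes involved without repetition. A Jordan class $J_M$ with $x\in\overline{J_M}$ meets $U$. By \eqref{eq:open}, it is one of these classes if and only if $J_M\cap U\subset J$.

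The remaining terms of \eqref{eq:closed} are closed in $U$ and miss $x$. So $\overline J\cap U$ and $Y$ coincide near $x$. Now consider
\[
\overline J\ \xleftarrow{\ \gamma\ }\ G\times(\overline J\cap U)\ \xrightarrow{\ \mathrm{pr}_2\ }\ \overline J\cap U .
\]
Both maps send $(1,x)$ to $x$, and the projection is smooth. The base change of $\gamma$ along $\overline J\subset G$ is smooth over $\overline J$, hence reduced. Its underlying set is $G\times(\overline J\cap U)$, because $\overline J$ is $G$-stable. So the left map is smooth too, and $(\overline J,x)\seq(Y,x)$. Multiplying by $r^{-1}$ gives \eqref{eq:main}, and the case $v=1$ gives \eqref{eq:main-ss}.

Finally let $x\in\overline J^{\reg}$. Then $\dim C_M(x)\le\dim C_G(x)=c(\tau)=c(w\cdot\tau)$. By \eqref{eq:reg}, $x\in\overline{J_M(w\cdot\tau)}^{\reg}$ for all $w\in W(\tau,x)$, and the union of these regular loci is $\{y\in Y\mid\dim C_M(y)\le c(\tau)\}$. This set is open in $Y$, and $\overline J^{\reg}$ is open in $\overline J$. So \eqref{eq:main-reg} follows from \eqref{eq:main}.
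\end{proof}

Every element of $G$ is conjugate to some $rv$ as in the theorem. If $G$ is semisimple and simply connected, then $C_G(r)$ is connected \cite[2.11]{Hu}. For such $G$ over $\CC$, formulas \eqref{eq:main}--\eqref{eq:main-reg} are the three assertions of \cite[Theorem 4.4]{ACE}.

\begin{remark}
Besides the condition $rv\in\overline{J_M}$, the classes in \eqref{eq:main} are described as ``contained in $J$'' in \cite[Proposition 4.3]{ACE} and as meeting $J$ in \cite[\S4]{Am}. Both descriptions must be read inside $U$, where they agree by \eqref{eq:open}. For example, take $G=\mathrm{SL}_3(\CC)$ and $r=\mathrm{diag}(a,a,a^{-2})$ with $a^3\ne1$. The regular semisimple class $J_M$ of $M\simeq\mathrm{GL}_2(\CC)$ occurs in \eqref{eq:main} only when $J$ is the regular semisimple class of $G$. Yet $J_M$ contains $\mathrm{diag}(a,a^{-2},a)$, which is not regular in $G$. The formulas indexed by double cosets are not affected.
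\end{remark}

\section{From the group to the Lie algebra}

In this section $k=\CC$ and $G$ is connected reductive. Let $\NN\subset\g$ be the nilpotent cone and $\exp\colon\g\to G$ the usual exponential map. The factor $2\pi i$ used in \cite{ACE} makes no difference, because Jordan classes in $\g$ are stable under nonzero scalars. The map $\exp$ is equivariant and sends $\NN$ bijectively onto the set of unipotent elements \cite[6.20]{Hu}. Up to a translation, its differential at $X$ is $(1-e^{-\ad X})/\ad X$ \cite[Chapter II, Theorem 1.7]{Hel}. So $\exp$ is a local analytic isomorphism exactly on the analytic open set
\[
\Omega=\{X\in\g\mid \ad X\text{ has no eigenvalue in }2\pi i\mathbb Z\setminus\{0\}\},
\]
which contains $\NN$. Jordan classes are constructible, so their analytic and Zariski closures agree \cite[Expos\'e XII, \S2]{SGA}.

\begin{theorem}\label{thm:exp}
Let $L$ be a Levi subgroup of $G$ and $\oo$ a nilpotent orbit in $\lv$. Then $(L,Z(L)^\circ,\exp\oo)$ is a triple of $G$. Its Jordan class $J$ and the class $\jj=\jj_\g(\lv,\oo)$ satisfy, for all $X\in\Omega$,
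\begin{gather*}
\exp X\in J\iff X\in\jj,\qquad \exp X\in\overline J\iff X\in\overline\jj,\\
\exp X\in\overline J^{\reg}\iff X\in\overline\jj^{\reg}.
\end{gather*}
A Jordan class of $G$ that is not of this form has closure disjoint from $\exp\Omega$.
\end{theorem}

\begin{proof}
Let $X=X_s+X_n\in\Omega$ have pair $(\lv,\oo)$. The Jordan decomposition of $\exp X$ is $\exp X_s\exp X_n$. By the definition of $\Omega$,
\[
\ker(e^{\ad X_s}-1)=\ker\ad X_s=\lv ,
\]
so $C_G(\exp X_s)^\circ=L$. Also $\exp X_s\in Z(L)^\circ$, since $X_s\in\z(\lv)$. Therefore
\begin{equation}\label{eq:exp}
\tau_G(\exp X)=(L,Z(L)^\circ,\exp\oo).
\end{equation}
Every pair occurs on $\Omega$, because $\z(\lv)^{\reg}+\oo$ accumulates at $\oo\subset\Omega$. The assignment $(\lv,\oo)\mapsto(L,Z(L)^\circ,\exp\oo)$ is equivariant and injective. So \eqref{eq:exp} gives the first equivalence, and it shows that no other Jordan class meets $\exp\Omega$. The assertions on closures follow, as $\exp$ is continuous and open on $\Omega$. The last equivalence holds because $\dim C_G(\exp X)=\dim L-\dim\oo=\dim C_G(X)$ for every $X$ as in \eqref{eq:exp}.
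\end{proof}

Suppose that $\exp$ maps an open neighbourhood $\Omega'$ of $\NN$ isomorphically onto an open set $V$. Then $\Omega'\subset\Omega$, and every $\jj$ meets $\Omega'$. Hence the Jordan classes meeting $V$ are the classes $J$ of the theorem, and $J\cap V=\exp(\jj\cap\Omega')$. Being an equivariant analytic isomorphism, this map preserves dimensions, orbit dimensions and closure relations. This is \cite[Theorem 5.2]{ACE}. The next statement contains \cite[Corollary 5.3]{ACE}.

\begin{corollary}\label{cor:exp}
Let $J$ be a Jordan class of $G$ whose closure contains a unipotent element $v=\exp X$, with $X\in\NN$. Then $J$ corresponds to a class $\jj$ as in Theorem \ref{thm:exp}, and $\exp$ induces an isomorphism of analytic germs $(\overline\jj,X)\simeq(\overline J,v)$. In particular $(\overline J,v)\seq(\overline\jj,X)$. The same holds for the regular loci if $v\in\overline J^{\reg}$.
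\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:exp} near $X\in\Omega$. Pointed varieties with isomorphic completed local rings have a common \'etale neighbourhood \cite[Corollary 2.6]{Ar}, so they are smoothly equivalent.
\end{proof}

\section{Applications}

In this section we keep the notation of Theorem \ref{thm:main} and assume that $rv\in\overline J$. The two theorems together give a local model of $\overline J$ in a Lie algebra at any of its points.

\begin{corollary}
Let $k=\CC$. Write $v=\exp X$ and $\Oc=\exp\oo$, with $X$ and $\oo$ nilpotent. Then
\[
(\overline J,rv)\seq\Bigl(\bigcup_{w\in W_r\backslash W(\tau,rv)/W_\tau}\overline{\jj_\m(w\cdot\lv,w\cdot\oo)},\ X\Bigr).
\]
\end{corollary}

\begin{proof}
For $w\in W(\tau,rv)$ we have $w\cdot Z=rZ(w\cdot L)^\circ$. Hence $r^{-1}J_M(w\cdot\tau)$ is the Jordan class of $M$ with triple $(w\cdot L,Z(w\cdot L)^\circ,w\cdot\Oc)$. By Theorem \ref{thm:exp} for $M$, the exponential map identifies the germ of the union above with the germ of the union in \eqref{eq:main}. We conclude as in Corollary \ref{cor:exp}.
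\end{proof}

The proof of Theorem \ref{thm:main} did not need to know the irreducible components of the local model. They are easily found afterwards, and they give the criterion of \cite[Corollary 4.6]{ACE} for any $k$.

\begin{corollary}
The terms of the union in \eqref{eq:main} are its irreducible components. The variety $\overline J$ is unibranch, normal or smooth at $rv$ if and only if $W(\tau,rv)$ is a single double coset $W_rwW_\tau$ and $\overline{J_M(w\cdot\tau)}$ has the same property at $rv$.
\end{corollary}

\begin{proof}
Fix $u\in w\cdot\Oc$. The class $J_M(w\cdot\tau)$ is the image of the irreducible variety $M\times(w\cdot Z)^{\reg}$ under $(m,z)\mapsto m\cdot(zu)$, where the regular locus is taken in $M$. A conjugacy class meets $T$ in a finite set, so the nonempty fibres of this map have dimension $c(\tau)$. Thus all the terms are irreducible, of dimension $\dim M+\dim Z-c(\tau)$. They are distinct, because disjoint nonempty constructible sets have different closures. So they are the components, and they all pass through $v$. Each of the three properties is preserved by smooth equivalence \cite[17.5.7, 17.5.8]{EGA} and fails at a point lying on two components.
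\end{proof}

\end{document}
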